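\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}

\title[Overconvergence of coherent and perfect families]{Overconvergence of coherent and perfect families of \'etale $(\varphi,\Gamma)$-modules}
\author{Claude}
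\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated \'etale $(\varphi,\Gamma)$-module with coefficients in a noetherian adic ring is overconvergent, whether or not it is projective. Over an arbitrary adic ring we prove the same for separated modules and for perfect complexes. The descent preserves cohomology. This extends a theorem of Porat, by a method which uses neither perfect period rings nor the Tate--Sen formalism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$. Two moduli stacks of $(\varphi,\Gamma)$-modules appear in the $p$-adic Langlands program for $K$. The formal stack $\mathcal{X}_d$ of \cite{EG} classifies \'etale $(\varphi,\Gamma)$-modules over the rings $\A_{K,A}$, and the rigid analytic stack $\mathfrak{X}_d$ of \cite{EGH} classifies $(\varphi,\Gamma)$-modules over Robba rings. To pass from the first to the second, one has to descend to the overconvergent subring $\A^\dagger_{K,A}\subset\A_{K,A}$. Confirming a conjecture of Emerton, Gee and Hellmann, Porat \cite{Por} proved that \emph{projective} \'etale $(\varphi,\Gamma)$-modules descend canonically, provided that $A$ is \emph{$p$-adically complete and topologically of finite type} over $\Z_p$.

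This leaves out several objects that arise in studying these stacks. Kernels and cokernels of maps between families are usually not projective, and they have no evident resolution by projective $(\varphi,\Gamma)$-modules. The smooth charts of $\mathcal{X}_d$ are noetherian formal schemes which are not $p$-adic. Deformation theory involves complexes and their cohomology. Our main result covers all of these. It has the same shape as Grothendieck's existence theorem: coherent objects over noetherian rings, and perfect objects over all rings.

In the statement, \'etale $(\varphi,\Gamma)$-modules are only required to be finitely generated. Separatedness is a Hausdorff condition (\S2.2), which holds for all projective modules.

\begin{thm*}
Let $A$ be any ring which is complete with respect to an ideal $I$ containing $p$.
\begin{enumerate}
\item Completion $M^\dagger\mapsto M$ is an equivalence from separated \'etale $(\varphi,\Gamma)$-modules over $\A^\dagger_{K,A}$ to separated \'etale $(\varphi,\Gamma)$-modules over $\A_{K,A}$. It restricts to an equivalence between the projective objects, where it is given by base change. The Herr complexes of $M^\dagger$ and $M$ are quasi-isomorphic, and $M$ has a radius of overconvergence which depends only on its reduction modulo $I$.
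\item If $A$ is commutative and noetherian, base change along $\A^\dagger_{K,A}\to\A_{K,A}$ is an equivalence between the abelian categories of all \'etale $(\varphi,\Gamma)$-modules. It is also an equivalence for \'etale $(\varphi,\Gamma)$-complexes with bounded, finitely generated cohomology.
\item For any $A$, base change is an equivalence between the $\infty$-categories of perfect \'etale $(\varphi,\Gamma)$-complexes over $\A^\dagger_{K,A}$ and over $\A_{K,A}$.
\end{enumerate}
\end{thm*}

In (1) and (3) the ring $A$ need not be commutative, and $K$ may have any perfect residue field. Separatedness cannot be omitted from (1), even for $I=(p)$; see Remark \ref{rem:sep}.

\subsection{Previous results}

The case $A=\Z_p$ of the equivalence in (1) is the theorem of Cherbonnier and Colmez \cite{CC}. Other proofs are given in \cite{Ked,Gao,DL}, and Gao's yields an explicit radius. Projective families of Galois representations were treated by Berger--Colmez \cite{BC} and Kedlaya--Liu \cite{KL} over affinoids, and by Bellovin \cite{Bel} over pseudorigid spaces. For Galois representations, the comparison of cohomology can be found in \cite{Liu,Bel}. The closest result to ours is \cite[Thm.~6.2]{Por}, recalled above, which does not assume that the family comes from Galois representations. We recover it as a special case of (1). In the rational setting, decompletion theorems for equivariant perfect complexes appear in \cite[\S5.6]{ALRS}. We do not know of an earlier integral overconvergence theorem for general nonprojective families, or for complexes of families.

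\subsection{The ideas of the proof}

A series is overconvergent when the order of its pole modulo $I^n$ grows at most linearly in $n$. If $M$ is free, the matrices $P$ and $G$ of $\varphi$ and of $g\in\Gamma$ satisfy
\[
P\varphi(G)=Gg(P).
\]
We solve this equation one power of $I$ at a time. At the $n$th step it is linear in the new terms $x$ of $P$ and $y$ of $G$. A change of basis makes $\psi(x)$ bounded. Applying $\psi$ to the equation then bounds $y$, and inverting $g-1$ on the kernel of $\psi$ bounds $x$. Each step loses a fixed number of powers of the variable, so the growth is linear.

The use of $\psi$, the invertibility of $g-1$ on its kernel, and successive approximation all go back to \cite{CC,Her}. The pattern of fixing a gauge and then using elliptic regularity is borrowed from Kuranishi's deformation theory \cite{Kur}. Estimates on Herr complexes are used in a related spirit by Mikami \cite{Mik}, to construct charts of $\mathfrak{X}_d$.

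Two further ideas are needed. If $M$ is not projective, the equation only holds modulo the relations among the generators, and these relations could themselves have rapidly growing poles. We bound them within the same induction, by a division argument combined with the contracting property of $\psi$. If $M$ is a complex, the equation only holds up to homotopy. We then combine all the data into one operator of square zero, and show that the leading part of its deformation complex has a bounded contraction.

\subsection{Structure of the article}

The rings, the modules and the estimates for $\psi$ are set up in \S2. Modules are descended in \S3. In \S4 we prove two regularity lemmas and apply them to Herr complexes. In \S5 we apply them to perfect complexes. The proof of the main theorem is completed in \S6. The proofs of the ring-theoretic statements of \S2 are in the appendix, \S7.

\subsection{Notations and conventions}

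From now on $K$ is a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$. Put $K_\infty=K(\mu_{p^\infty})$ and $\Gamma=\mathrm{Gal}(K_\infty/K)$, and let $\chi$ be the cyclotomic character. Fix a decomposition $\Gamma=\Delta\times\gamma^{\Z_p}$ with $\Delta$ finite. Then $\chi(\gamma)\equiv1\bmod p$.

We fix a ring $A$ and a two-sided ideal $I\ni p$ with $A=\varprojlim A/I^n$. Modules are right modules. A finite family of generators is written as a row $e$, so that elements have the form $eZ$ for a column $Z$. Pole orders are extended to rows and matrices by taking the maximum over the entries. The letter $C$ denotes a nonnegative constant, which is always independent of the filtration index $n$.

\section{Basic set up}

\subsection{The rings}

We use the following standard facts; see \cite{CC} and \cite[Prop.~7.5]{Col}. The field of norms of $K_\infty$ is $E=k((T))$, where $k$ is the residue field of $K_\infty$. It contains an element $\varepsilon\in1+Tk[[T]]$ with $g(\varepsilon)=\varepsilon^{\chi(g)}$, and it is finite and separable over $k((\varepsilon-1))$. Its Cohen ring $\A_K$ is the $p$-adic completion of $W(k)((T))$. This ring carries commuting continuous actions of $\Gamma$ and of a Frobenius lift $\varphi$, which preserve $W(k)$. The lift $T$ can be chosen so that the $(\varphi,\Gamma)$-stable subring $\A_K^\dagger$ consists of the series whose pole order modulo $p^n$ is $O(n)$.

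Put
\[
R=\A_{K,A}=\varprojlim_n\,(W(k)\otimes_{\Z_p}A/I^n)((T)),
\]
with the $A$-linear continuous extensions of $\varphi$ and $\Gamma$. Its elements are the series $\sum_{i\in\Z}a_iT^i$ with $a_i\in W_A:=\varprojlim W(k)\otimes A/I^n$ and $a_i\to0$ as $i\to-\infty$. Let $\Fil^nR$ be the kernel of the projection to the $n$th term of the limit. Then
\[
\gr^nR=(k\otimes_{\mathbf{F}_p}I^n/I^{n+1})((T)).
\]

For $x\in R$, let $\pol_n(x)\in\Z\cup\{-\infty\}$ be minus the $T$-adic valuation of $x$ modulo $\Fil^{n+1}R$. It increases with $n$. On $\gr^nR$ we denote it by $\pol$. To \emph{truncate $x$ at level $n$} is to delete its monomials lying in $\Fil^{n+1}R$. After this, $\pol_m(x)=\pol_n(x)$ for all $m\geq n$.

A \emph{weight} is a finite or infinite sequence of integers $\theta=(\theta_0=0,\theta_1,\dots)$ such that $\theta_i+\theta_j\leq\theta_{i+j}$. For $x\in\Fil^lR$ put
\[
|x|_{\theta,l}=\sup_i\,(\pol_{l+i}(x)-\theta_i).
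\]
We omit $l$ when it is $0$, and we write $|x|_c$ for the weight $\theta_i=ci$. Finally, put
\[
R_c=\{x\in R:|x|_c<\infty\},\qquad R^\dagger=\A^\dagger_{K,A}=\bigcup_cR_c.
\]
We topologize $R_c$ by $|\cdot|_c$, and $R^\dagger$ as the direct limit. With the induced filtration, $R^\dagger/\Fil^nR^\dagger=R/\Fil^nR$. For the fields and coefficient rings considered in \cite{Por}, and $I=(p)$, these are the rings of that article. Indeed, by \cite[Prop.~7.5]{Col} its subrings $\A_{K,A}^{(0,r]}$ and our $R_c$ are mutually cofinal, with $c$ proportional to $1/r$.

\begin{lem}[see \S7.1]\label{lem:ring}
There is an integer $\kappa\geq1$, depending only on $K$, such that the following hold for all weights with $\theta_1\geq\kappa$ and all integers $c\geq\kappa$.
\begin{enumerate}
\item $|xy|_{\theta,l+l'}\leq|x|_{\theta,l}+|y|_{\theta,l'}$.
\item $|g(x)|_{\theta,l}=|x|_{\theta,l}$ for $g\in\Gamma$. Moreover $|\varphi(x)|_{p\theta,l}\leq p|x|_{\theta,l}$ and $|x|_{p\theta,l}\leq|x|_{\theta,l}$.
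\item Each $x\in R$ is uniquely a sum $\sum_{i=0}^{p-1}\varphi(x_i)T^i$. It lies in $\Fil^nR$ if and only if all $x_i$ do, and $|x_i|_c\leq|x|_{pc}/p+1$.
\item $\Fil^1R^\dagger$ lies in the Jacobson radical of $R^\dagger$, and idempotent matrices lift from $\gr^0R$ to $R^\dagger$.
\end{enumerate}
\end{lem}

\subsection{The modules}

Let $S$ be $R$ or $R^\dagger$, and let $M$ be an $S$-module with a finite family of generators $e$. Put $\Fil^nM=M\cdot\Fil^nS$, and give $M/\Fil^nM$ the quotient of the $T$-adic topology. We call $M$ \emph{separated} if $\bigcap_n\Fil^nM=0$ and every $M/\Fil^nM$ is Hausdorff. Projective modules are separated, and separated $R$-modules are complete.

If $S=R$, we give $M$ the topology induced by the $M/\Fil^nM$. If $S=R^\dagger$, we give it the direct limit of the quotient topologies on the $R_c$-spans of $e$. An \emph{\'etale $\varphi$-module} is a finitely generated module with a semilinear map $\varphi$ inducing an isomorphism $\varphi^*M\cong M$. By Lemma \ref{lem:ring}(3), this says that $\varphi$ is injective and $M=\bigoplus_{i=0}^{p-1}\varphi(M)T^i$. The same decomposition then holds for each $\Fil^nM$. An \emph{\'etale $(\varphi,\Gamma)$-module} has in addition a continuous semilinear action of $\Gamma$ commuting with $\varphi$.

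If $M^\dagger$ is a separated \'etale $(\varphi,\Gamma)$-module over $R^\dagger$, its \emph{completion} is $M=\varprojlim M^\dagger/\Fil^nM^\dagger$. Generators of $M^\dagger$ generate $M$ over $R$, and $M/\Fil^nM=M^\dagger/\Fil^nM^\dagger$, because relations modulo $\Fil^n$ lift to relations in $M^\dagger$. Thus $M$ is a separated \'etale $(\varphi,\Gamma)$-module over $R$.

\begin{prop}[see \S7.2]\label{prop:noeth}
Suppose that $K/\Q_p$ is finite and $A$ is commutative and noetherian. Then $R^\dagger\to R$ is a faithfully flat map of noetherian rings. All finitely generated modules over either ring are separated, and completion coincides with base change.
\end{prop}

\begin{rem}\label{rem:sep}
Without separatedness the equivalence fails. Take $K=\Q_p$, $A=\prod_{n\geq1}\Z_p$ and $I=(p)$. Let $1_n\in A$ be the $n$th idempotent, and put
\[
a=(p^n)_{n\geq1}\in A,\qquad f=\sum_{n\geq1}p^{\lfloor\sqrt n\rfloor}1_nT^{-n}\in R.
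\]
Then $a$ is a nonzerodivisor of $R$, $f\notin R^\dagger$ and $af\in R^\dagger$. Hence the map of \'etale $(\varphi,\Gamma)$-modules $R^\dagger/aR^\dagger\to R^\dagger/(aR\cap R^\dagger)$ is not injective. It becomes an isomorphism after base change, and after completion. We do not know whether, for arbitrary $A$, base change is an equivalence on finitely presented modules.
\end{rem}

\subsection{The operator $\psi$}

Let $M$ be a separated \'etale $\varphi$-module over $R$, with generators $e$. For $m\in\gr^nM$ put
\[
\pol(m)=\inf\{\pol(Z):m=eZ,\ Z\text{ a column over }\gr^nR\}.
\]
This depends only on $e$ modulo $\Fil^1M$. By separatedness the infimum is attained, and $\gr^nM$ is a Banach space over $E$. Choose matrices $\overline P,\overline Q$ over $\gr^0R$ such that, in $\gr^0M$,
\[
\varphi(e)=e\overline P,\qquad e=\varphi(e)\overline Q.
\]

Since $E/k((\varepsilon-1))$ is separable, $1,\varepsilon,\dots,\varepsilon^{p-1}$ is a basis of $E$ over $E^p$. So each $m\in\gr^nM$ is uniquely $\sum_{i=0}^{p-1}\varphi(m_i)\varepsilon^i$, and we put $\psi(m)=m_0$. For homogeneous $m\in\gr M$ and $z\in\gr R$ we have
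\[
\psi(m\varphi(z))=\psi(m)z,\qquad\psi(\varphi(m)z)=m\psi(z).
\]

\begin{lem}\label{lem:psi}\leavevmode
\begin{enumerate}
\item For each $n$ there is a constant $B_n$ such that, whenever $eZ\in\Fil^nM$, its class in $\gr^nM$ satisfies $\pol(eZ)\leq\pol_n(Z)+B_n$.
\item There is a constant $C$, depending only on $\overline P$ and $\overline Q$, such that for all $n$ and $m\in\gr^nM$,
\[
\pol(\varphi(m))\leq p\pol(m)+C,\qquad\pol(\psi(m))\leq\pol(m)/p+C.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The subgroup $\gr^nM$ is closed in the complete Hausdorff group $M/\Fil^{n+1}M$. It is therefore also an $E$-Banach space for the norm induced by the quotient of $\pol_n$. The open mapping theorem shows that the two norms are equivalent, which is (1). Part (2) is clear for $M=R$, and follows in general from $\varphi(eZ)=e\overline P\varphi(Z)$ and $\psi(eZ)=e\psi(\overline QZ)$.
\end{proof}

For $g\in\Gamma$ put $\delta(g)=\val_T(g(\varepsilon)-\varepsilon)$. It tends to $\infty$ as $g\to1$. If $\chi(g)\equiv1\bmod p$ and $1\leq i\leq p-1$, then
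\begin{equation}\label{eq:eta}
g(\varepsilon^i)=\varphi(1+\eta_i)\varepsilon^i,\qquad\eta_i:=\varepsilon^{i(\chi(g)-1)/p}-1,\qquad\val_T(\eta_i)=\delta(g)/p.
\end{equation}
In particular, on a $(\varphi,\Gamma)$-module such a $g$ commutes with $\psi$.

\begin{lem}\label{lem:gamma}
Suppose that $M$ is a $(\varphi,\Gamma)$-module. There is a constant $C$ such that the following hold for all $n$ and all $g\neq1$ in a neighborhood of $1$.
\begin{enumerate}
\item $\pol(g(z)-z)\leq\pol(z)-\delta(g)+C$ for $z\in\gr^nR$.
\item In $\gr^0M$ we have $g(e)=e\overline G$ with $\pol(\overline G-1)\leq C-\delta(g)$.
\item The map $x\mapsto g(x)-x$ on $(\gr^nM)^{\psi=0}$ is bijective, and so is the map $x\mapsto g(x)-x\varphi(\overline G)$ on rows over $(\gr^nM)^{\psi=0}$. Their inverses increase $\pol$ by at most $\delta(g)+C$.
\end{enumerate}
The constant and the neighborhood depend only on $\gr^0M$ and the choices made in it.
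\end{lem}

\begin{proof}
For $g$ near $1$, the action on $k$ is trivial and $t=g(T)-T$ is small. Write $\varepsilon=f(T)$ in $E$. Then $f'\neq0$ and $g(\varepsilon)-\varepsilon\equiv f'(T)t\bmod t^2$. Hence $\val_T(t)=\delta(g)-\val_T(f')$, which gives (1).

Put $a=\pol(g(e)-e)$. The identity
\[
g(e)-e=\varphi(g(e)-e)\,g(\overline Q)+\varphi(e)(g(\overline Q)-\overline Q)
\]
gives $a\leq\max(pa,-\delta(g))+C$. By continuity $a<-C$ for $g$ near $1$. Then $pa+C<a$ unless $a=-\infty$, and (2) follows. In particular (1) also holds on $\gr^nM$.

An element or row killed by $\psi$ has the form $x=\sum_{i=1}^{p-1}\varphi(x_i)\varepsilon^i$. By Lemma \ref{lem:psi}(2), $\pol(x)$ differs from $p\max_i\pol(x_i)$ by a bounded amount. By \eqref{eq:eta}, the second map in (3) acts on $x_i$ by
\[
x_i\longmapsto\eta_ix_i+(1+\eta_i)(g(x_i)-x_i)-x_i(\overline G-1).
\]
The first term lowers $\pol$ by exactly $\delta(g)/p$, and the others lower it by at least $\delta(g)-C$. For $g$ near $1$, a geometric series gives the inverse and its bound. For the first map, omit the last term.
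\end{proof}

\section{Overconvergence for modules}

In this section we prove the following theorem.

\begin{thm}\label{thm:mod}
Completion is an equivalence from separated \'etale $(\varphi,\Gamma)$-modules over $R^\dagger$ to those over $R$. A quasi-inverse sends $M$ to the union $M^\dagger$ of its finitely generated $\varphi$-stable $R^\dagger$-submodules. Moreover:
\begin{enumerate}
\item $M^\dagger$ is projective if and only if $M$ is, and in that case $M=M^\dagger\otimes_{R^\dagger}R$.
\item There is an integer $c$, depending only on the $(\varphi,\Gamma)$-module $\gr^0M$, such that $M^\dagger$ has generators $e$ whose $R_c$-span contains $\varphi(e)$ and all $g(e)$.
\end{enumerate}
\end{thm}

For $A=\Z_p$, this description of $M^\dagger$ goes back to Cherbonnier \cite{Che}.

\subsection{Lifting relations}

Let $b\geq\kappa$ be an integer. Put $\lambda_0=0$, and for $n\geq1$ put
\begin{equation}\label{eq:weights}
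\lambda_n=(3n-1)b,\qquad\mu_n=\lambda_n-b,\qquad\theta^{(n)}=(\lambda_0,\dots,\lambda_{n-1},\mu_n).
\end{equation}
We have $\lambda_{n-1}\leq\mu_n$, and $\lambda_i+\lambda_j=\mu_{i+j}$ for $i,j\geq1$. Hence $\theta^{(n)}$ is a weight. In our inductions the errors at level $n$ have poles of order about $\mu_n$, while the corrections may have poles of order $\lambda_n$. The difference $b$ absorbs all constants.

Let $M$ be a separated \'etale $\varphi$-module over $R$ with generators $e$. A \emph{graded relation of level $l$} is a column $\rho$ over $\gr^lR$ with $e\rho=0$ in $\gr^lM$. Consider the following property of $e$, for $n\geq1$.
\begin{itemize}
\item[$(L_n)$] Every graded relation $\rho$, of any level $l$, lifts to a column $D$ over $\Fil^lR$ with $eD\in\Fil^{l+n}M$ and $\pol_{l+i}(D)\leq\pol(\rho)+\lambda_i$ for $0\leq i<n$.
\end{itemize}
Property $(L_1)$ always holds, and $(L_n)$ depends only on $e$ modulo $\Fil^nM$. We always truncate the lift $D$ at level $l+n-1$, so that
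\begin{equation}\label{eq:lift}
|D|_{\theta^{(n)},l}\leq\pol(\rho).
\end{equation}

The next lemma replaces the uncontrolled constants $B_n$ of Lemma \ref{lem:psi} by a linear bound. It is the main step in the nonprojective case.

\begin{lem}\label{lem:key}
Let $C_0\geq0$, let $C$ be as in Lemma \ref{lem:psi}(2), and put $C_1=2(C_0+C)$ and $\theta=\theta^{(n)}$. Assume $(L_n)$. Assume also that there is a matrix $P$ with $|P|_{p\theta}\leq C_0$ such that $x=\varphi(e)-eP$ has entries in $\Fil^nM$, and $\pol(\psi(x))\leq C_0$ in $\gr^nM$.

Let $Z$ be a column over $\Fil^lR$ with $eZ\in\Fil^{l+n}M$. Then, in $\gr^{l+n}M$,
\begin{align}
\pol(eZ)&\leq|Z|_{\theta,l}+\mu_n+C_1,\label{eq:key1}\\
\pol(eZ)&\leq|Z|_{p\theta,l}+p\mu_n+C_1.\label{eq:key2}
\end{align}
If $b\geq C_1$, then $(L_{n+1})$ holds, with lifts congruent modulo $\Fil^{l+n}R$ to those given by $(L_n)$.
\end{lem}

\begin{proof}
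Fix $l$. Let $\omega\geq\mu_n$ be minimal such that $\pol(eZ)\leq|Z|_{\theta,l}+\omega$ for all $Z$ as in the statement. It is finite by Lemma \ref{lem:psi}(1).

\textbf{Step 1.} We show that for all such $Z$,
\begin{equation}\label{eq:division}
\pol(eZ)\leq|Z|_{p\theta,l}+\max(\omega,p\mu_n).
\end{equation}
Put $s=|Z|_{p\theta,l}$ and $Z_0=Z$. Suppose that $j<n$ and that $Z_j$ is a column over $\Fil^{l+j}R$ with $eZ_j\in\Fil^{l+n}M$ and $|Z_j|_{p\theta,l}\leq s$. Its class is a graded relation of level $l+j$, with pole order at most $s+p\theta_j$. Let $D_j$ be the lift given by $(L_n)$. For $j\leq i\leq n$, \eqref{eq:lift} gives
\[
\pol_{l+i}(D_j)\leq s+p\theta_j+\theta_{i-j}\leq s+p\theta_i.
\]
So $Z_{j+1}=Z_j-D_j$ satisfies the same conditions, with $j+1$ in place of $j$.

For $j\geq1$ we have $eD_j\in\Fil^{l+n+1}M$. Therefore $eZ=eD_0+eZ_n$ in $\gr^{l+n}M$. Now $\pol(eD_0)\leq s+\omega$ by \eqref{eq:lift} and the definition of $\omega$. Also $\pol(eZ_n)\leq s+p\mu_n$, because $Z_n$ has entries in $\Fil^{l+n}R$. This proves \eqref{eq:division}.

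\textbf{Step 2.} We bound $\omega$. Put now $s=|Z|_{\theta,l}$. In the identity $\varphi(eZ)=eP\varphi(Z)+x\varphi(Z)$, all three terms lie in $\Fil^{l+n}M$. Applying $\psi$ in $\gr^{l+n}M$ gives
\[
eZ=\psi(eP\varphi(Z))+\psi(x)Z.
\]
The last term has pole order at most $C_0+s$. Since $|P\varphi(Z)|_{p\theta,l}\leq C_0+ps$, Step 1 bounds the other term, and we obtain
\[
\pol(eZ)\leq s+\max(\omega/p,\mu_n)+C_0+C.
\]
Thus $\omega\leq\max(\omega/p,\mu_n)+C_0+C$. As $\omega$ is finite, this forces $\omega\leq\mu_n+C_1$. This gives \eqref{eq:key1}, and \eqref{eq:key2} follows from \eqref{eq:division}.

\textbf{Step 3.} Suppose $b\geq C_1$, and let $D$ lift $\rho$ as in $(L_n)$. By \eqref{eq:lift} and \eqref{eq:key1}, $\pol(eD)\leq\pol(\rho)+\lambda_n$. So $eD\equiv eY\bmod\Fil^{l+n+1}M$ for a column $Y$ over $\Fil^{l+n}R$ with $\pol_{l+n}(Y)\leq\pol(\rho)+\lambda_n$. Then $D-Y$ is the lift required by $(L_{n+1})$.
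\end{proof}

\subsection{Construction of overconvergent generators}

\begin{prop}\label{prop:gen}
Let $M$ be a separated \'etale $(\varphi,\Gamma)$-module over $R$. Then $M$ has generators $e$ with $\varphi(e)=eP$ and $\pol_n(P)\leq C_0+3pbn$ for all $n$, where $C_0$ and $b$ depend only on $\gr^0M$.
\end{prop}

\begin{proof}
Start with any generators $e$. Fix $\overline P$ as in \S2.3, and fix one pair $g,\overline G$ as in Lemma \ref{lem:gamma}. Consider the operator $w\mapsto\psi(w\overline P)$ on rows over $\gr^nM$. It satisfies $\pol(\psi(w\overline P))\leq\pol(w)/p+C$. So there is an integer $C_0\geq0$, independent of $n$, such that every $w$ has an iterate of pole order at most $C_0$. Enlarge $C_0$ so that it also bounds $\pol(\overline P)$ and $\pol(\overline G)$. Below, $O(1)$ denotes a constant depending only on these choices, and in particular not on $n$ or $b$. We take $b\geq\max(\kappa,C_1)$ larger than all such constants that occur.

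We show by induction on $n\geq1$ that we can arrange $(L_n)$, together with matrices $P,G$ satisfying
\[
\varphi(e)\equiv eP,\qquad g(e)\equiv eG\pmod{\Fil^nM},
\]
\[
\pol_i(P)\leq C_0+p\lambda_i,\qquad\pol_i(G)\leq C_0+\lambda_i\qquad(0\leq i<n).
\]
In passing from $n$ to $n+1$ we will not change $e,P,G$ modulo $\Fil^n$. For $n=1$, take lifts of $\overline P$ and $\overline G$.

Assume the statement for $n$, and put $\theta=\theta^{(n)}$. Truncate $P$ and $G$ at level $n-1$, so that $|P|_{p\theta}\leq C_0$ and $|G|_\theta\leq C_0$. Let $x$ and $y$ be the classes of $\varphi(e)-eP$ and $g(e)-eG$ in $\gr^nM$.

Subtracting a lift of $\psi(x)$ from $e$ replaces $x$ by $x-\varphi\psi(x)+\psi(x)\overline P$. It therefore replaces $\psi(x)$ by $\psi(\psi(x)\overline P)$. After finitely many such changes,
\[
\pol(\psi(x))\leq C_0.
\]
Lemma \ref{lem:key} now applies, and gives $(L_{n+1})$.

Expanding $\varphi(g(e))=g(\varphi(e))$ shows that $z=e(P\varphi(G)-Gg(P))$ has entries in $\Fil^nM$, and that in $\gr^nM$
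\begin{equation}\label{eq:comm}
z=g(x)-x\varphi(\overline G)+y\,g(\overline P)-\varphi(y).
\end{equation}
By Lemma \ref{lem:ring}, $|P\varphi(G)-Gg(P)|_{p\theta}\leq(p+1)C_0$. Hence $\pol(z)\leq p\mu_n+O(1)$ by \eqref{eq:key2}. Applying $\psi$ to \eqref{eq:comm} gives
\[
y=\psi(y\,g(\overline P))-\psi(z)+g(\psi(x))-\psi(x)\overline G.
\]
So $\pol(y)\leq\max(\pol(y)/p,\mu_n)+O(1)$, and therefore
\[
\pol(y)\leq\mu_n+O(1)\leq\lambda_n.
\]

Next put $x_0=x-\varphi\psi(x)$, which is killed by $\psi$. Then $\pol(x-x_0)\leq O(1)$, and \eqref{eq:comm} gives $\pol(g(x_0)-x_0\varphi(\overline G))\leq p\mu_n+O(1)$. By Lemma \ref{lem:gamma}(3),
\[
\pol(x)\leq p\mu_n+O(1)\leq p\lambda_n.
\]

Write $x=eP'$ and $y=eG'$ in $\gr^nM$, where $P',G'$ are matrices over $\Fil^nR$ with $\pol_n(P')\leq p\lambda_n$ and $\pol_n(G')\leq\lambda_n$. Replacing $P,G$ by $P+P',G+G'$ completes the induction. The limits of $e$ and $P$ have the required properties.
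\end{proof}

\subsection{Descending morphisms}

In this subsection $M$ is a separated \'etale $\varphi$-module over $R$, with generators $e$ such that $\varphi(e)=eP$ for a matrix $P$ over $R^\dagger$.

\begin{lem}\label{lem:strict}
There is $c_0$ such that the following hold for all integers $c\geq c_0$.
\begin{enumerate}
\item If $eZ\in\Fil^nM$, then $eZ=eZ'$ for some $Z'$ over $\Fil^nR$ with $|Z'|_c\leq|Z|_c$.
\item For each $s$, the set $\{eZ:|Z|_c\leq s\}$ is closed for the topology defined by the $\Fil^nM$.
\item $e=\varphi(e)Q$ for a matrix $Q$ over $R_c$.
\end{enumerate}
Here $c_0$ depends only on $\overline P$, $\overline Q$ and a linear bound for the $\pol_n(P)$.
\end{lem}

\begin{proof}
Put $C_0=\max(\pol_0(P),0)$. Choose $b\geq\max(\kappa,C_1)$ such that $\pol_n(P)\leq C_0+p\mu_n$ for all $n\geq1$. Lemma \ref{lem:key} applies with $x=0$ to each $n$ in turn, and the lifts it produces converge. Thus every graded relation $\rho$ of level $l$ has a lift $D$ with $eD=0$ and $|D|_c\leq\pol(\rho)-cl$ for all $c\geq3b$.

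In (1), suppose that $Z$ has entries in $\Fil^lR$ with $l<n$. Its class is a graded relation. Subtracting the corresponding $D$ increases $l$, preserves $eZ$, and does not increase $|Z|_c$. This proves (1).

For (2), let $m\equiv eZ_n\bmod\Fil^nM$ with $|Z_n|_c\leq s$ for all $n$. By (1), $e(Z_{n+1}-Z_n)=eZ_n'$ with $Z'_n$ over $\Fil^nR$ and $|Z'_n|_c\leq s$. Then $m=e(Z_0+\sum_nZ'_n)$.

For (3), let $Q_0$ be a lift of $\overline Q$ truncated at level $0$. Choose integers $c\geq3b$ and $s\geq0$ with $|1-PQ_0|_c\leq s$. By (1), $e(1-PQ_0)=eY$ with $Y$ over $\Fil^1R$ and $|Y|_c\leq s$. Then $|Y|_{c+s}\leq0$. We may take $Q=Q_0\sum_{j\geq0}Y^j$ and $c_0=c+s$.
\end{proof}

\begin{prop}\label{prop:max}
Let $c\geq c_0$, and let $y$ be a row over $M$ with $\varphi(y)=yP'$ and $|P'|_{pc}\leq a$. Then $y=eY$ with $|Y|_c\leq s$, where $s$ depends only on $a$ and $|Q|_{pc}$. In particular, the $R^\dagger$-span of $e$ contains every finitely generated $\varphi$-stable $R^\dagger$-submodule of $M$.
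\end{prop}

\begin{proof}
Fix $n$, and choose $Y$ over $R_c$ with $y\equiv eY\bmod\Fil^nM$. Write $QYP'=\sum_{i=0}^{p-1}\varphi(Y_i)T^i$. Then
\[
\varphi(y)\equiv\varphi(e)QYP'=\sum_i\varphi(eY_i)T^i\pmod{\Fil^nM},
\]
so $y\equiv eY_0\bmod\Fil^nM$. By Lemma \ref{lem:ring},
\[
|Y_0|_c\leq(|Y|_c+|Q|_{pc}+a)/p+1.
\]
Iterating, we reach $|Y|_c\leq s$ with $s$ as in the statement, and independent of $n$. Now apply Lemma \ref{lem:strict}(2).
\end{proof}

\subsection{The equivalence of categories}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
Given $M$, choose $e$ by Proposition \ref{prop:gen}. By Proposition \ref{prop:max}, $M^\dagger$ is the $R^\dagger$-span of $e$. By its definition, it is functorial in $M$ and stable under $\Gamma$.

Lemma \ref{lem:strict}(1) gives $M^\dagger\cap\Fil^nM=\Fil^nM^\dagger$. So $M^\dagger$ is separated and its completion is $M$. Lemma \ref{lem:strict}(3) and Lemma \ref{lem:ring}(3) give $M^\dagger=\sum_{i=0}^{p-1}\varphi(M^\dagger)T^i$. The sum is direct and $\varphi$ is injective, because this is so in $M$. Hence $M^\dagger$ is \'etale.

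Let $c\geq c_0$ be such that $|P|_c<\infty$. For $g\in\Gamma$ we have $\varphi(g(e))=g(e)g(P)$ and $|g(P)|_{pc}=|P|_{pc}$. By Proposition \ref{prop:max}, $g(e)=eY_g$ with $|Y_g|_c\leq s$, for some $s\geq0$ independent of $g$. This proves (2).

We next check continuity. Let $n\geq1$. For $g$ near $1$, we have $g(e)-e\equiv eY\bmod\Fil^nM$ with $Y$ over $T^nW_A[[T]]$. By Lemma \ref{lem:strict}(1), $e(Y_g-1-Y)=eY'$ with $Y'$ over $\Fil^nR$ and $|Y'|_c\leq s$. Thus
\[
g(e)=e(1+Y+Y'),\qquad|Y+Y'|_{c+1}\leq s-n.
\]
Similarly, for $z\in R_c$ the elements $g(z)-z$ are bounded for $|\cdot|_c$ and tend to $0$ modulo each $\Fil^nR$. So they tend to $0$ in $R_{c+1}$. Since $\Gamma$ acts on $R_c$ by isometries, the action is jointly continuous from the $R_c$-span of $e$ to its $R_{c+1}$-span. As $\Gamma$ is compact, it is continuous on the direct limit $M^\dagger$.

Conversely, if $M$ is the completion of a separated \'etale $(\varphi,\Gamma)$-module $N$ over $R^\dagger$, then Proposition \ref{prop:max}, applied to generators of $N$, gives $N=M^\dagger$. The two functors are therefore quasi-inverse.

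It remains to prove (1). If $M^\dagger$ is projective, its completion is its base change, which is projective. Suppose that $M$ is projective. By Lemma \ref{lem:ring}(4), there are a finite projective $R^\dagger$-module $N$ and a surjection $N\to M^\dagger$ which is an isomorphism modulo $\Fil^1$. Then $N\otimes_{R^\dagger}R\to M$ is a split surjection, and its kernel vanishes by Nakayama's lemma. As $N$ injects into $N\otimes_{R^\dagger}R$, we get $N\cong M^\dagger$.
\end{proof}

\section{A regularity principle for filtered complexes}

\subsection{Elliptic complexes}

Let $(X,d)$ be a complex of abelian groups, separated and complete for a filtration by subcomplexes $X=\Fil^0X\supset\Fil^1X\supset\cdots$. Suppose that each term of each $\gr^nX$ has a function $\pol$ with values in $[-\infty,\infty)$ which is \emph{ultrametric}: $\pol(0)=-\infty$ and $\pol(x-y)\leq\max(\pol(x),\pol(y))$.

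We call $X$ \emph{elliptic} if on each $\gr^nX$ there are a decomposition $d=d_0+d_1$ and an additive map $h$ of degree $-1$ such that
\[
d_0h+hd_0=1,\qquad\pol(hx)\leq\pol(x)+C,\qquad\pol(d_1x)\leq\pol(x)/p+C,
\]
with $C$ independent of $n$.

\begin{lem}\label{lem:reg}
If $X$ is elliptic, there is a constant $C'$ with the following property. For all $n$ and $x\in\gr^nX$, there is $u\in\gr^nX$ such that
\[
\pol(x-du)\leq\max(\pol(dx),0)+C'.
\]
\end{lem}

\begin{proof}
The operator $r=1-dh-hd=-(d_1h+hd_1)$ commutes with $d$, and $\pol(rx)\leq\pol(x)/p+2C$. Hence $\pol(r^jx)\leq\pol(x)/p^j+4C$. We have
\[
x=d\Big(\sum_{j<N}hr^jx\Big)+\sum_{j<N}hr^jdx+r^Nx.
\]
Take $N$ with $\pol(x)/p^N\leq1$. Then $u=\sum_{j<N}hr^jx$ works, with $C'=5C+1$.
\end{proof}

\begin{lem}\label{lem:qis}
Let $X$ be elliptic. Suppose given an ultrametric function $|\cdot|$ on $X$ with values in $[-\infty,\infty]$, and constants $c,C\geq0$, such that:
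\begin{enumerate}
\item $|dx|\leq\max(|x|,0)+C$;
\item the class of $x\in\Fil^nX$ in $\gr^nX$ satisfies $\pol(x)\leq|x|+cn$, and every class has a representative for which equality holds.
\end{enumerate}
Let $X^\dagger$ consist of the sums $\sum_{n\geq0}x_n$ with $x_n\in\Fil^nX$ and $|x_n|\leq a(n+1)$ for some $a\geq0$. Then $X^\dagger\to X$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
By (1), $X^\dagger$ is a subcomplex. We show that $X/X^\dagger$ is acyclic. Let $x\in X$ satisfy $dx=\sum z_n$ with $z_n\in\Fil^nX$ and $|z_n|\leq a(n+1)$. Put $a'=a+C+C'$. We construct $x_n,u_n\in\Fil^nX$ such that $|x_n|\leq a'(n+1)$ and
\[
w_n:=x-\sum_{i<n}(x_i+du_i)\in\Fil^nX.
\]
Suppose that they have been constructed for $i<n$. The class of $dw_n$ in $\gr^nX$ is represented by $\sum_{i\leq n}z_i-\sum_{i<n}dx_i$. Hence
\[
\pol(dw_n)\leq cn+\max(a(n+1),a'n+C).
\]
Lemma \ref{lem:reg} and (2) give $x_n,u_n$ with $w_n\equiv x_n+du_n\bmod\Fil^{n+1}X$ and
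\[
|x_n|\leq\max(a(n+1),a'n+C)+C'\leq a'(n+1).
\]
In the limit, $x-d(\sum u_n)=\sum x_n$ lies in $X^\dagger$.
\end{proof}

\subsection{Herr complexes}

Let $\alpha,\beta$ be generators of degree $1$ of an exterior algebra; we use the Koszul sign rule. For a $(\varphi,\Gamma)$-module $M$ put
\[
\CC(M)=M\oplus\beta M\oplus\alpha M\oplus\alpha\beta M,\qquad d=\alpha(\varphi-1)+\beta(\gamma-1).
\]
The Herr complex of $M$ is $\mathrm{R}\Gamma(\Delta,\CC(M))$.

\begin{thm}\label{thm:herr}
For every separated \'etale $(\varphi,\Gamma)$-module $M$ over $R$, the map $\CC(M^\dagger)\to\CC(M)$ is a quasi-isomorphism. Hence so is the map of Herr complexes.
\end{thm}

\begin{proof}
Take $e$ and $c\geq c_0$ as in the proof of Theorem \ref{thm:mod}, and put $|m|_c=\inf\{|Z|_c:m=eZ\}$. Write elements of $\CC(M)$ as $x=x'+\alpha x''$, where $x'$ and $x''$ do not involve $\alpha$. Put
\begin{equation}\label{eq:norms}
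\pol(x)=\max(\pol(x'),\pol(x'')/p),\qquad|x|=\max(|x'|_c,|x''|_{pc}/p).
\end{equation}

Take $d_0=\alpha\varphi+\beta(\gamma-1)$ and $d_1=-\alpha$. Then $\pol(d_1x)\leq\pol(x)/p$. Let $N$ be the complex $\gr^nM\xrightarrow{\gamma-1}\gr^nM$. Up to shift, $(\gr^n\CC(M),d_0)$ is the direct sum of the cone of $\varphi:N\xrightarrow{\sim}\varphi(N)$ and of $N^{\psi=0}$. The first summand is contracted by $\psi$. The second is contracted by
\[
(\gamma-1)^{-1}=(1+\gamma+\dots+\gamma^{p^j-1})(\gamma^{p^j}-1)^{-1}
\]
for a fixed large $j$. By Lemmas \ref{lem:psi}(2) and \ref{lem:gamma}(3), these contractions and the two projections increase $\pol$ by a bounded amount. So $\CC(M)$ is elliptic.

Condition (1) of Lemma \ref{lem:qis} follows from Lemma \ref{lem:ring}, and condition (2) from Lemma \ref{lem:strict}(1). Grouping monomials by their filtration level shows that $R^\dagger$ consists of the sums $\sum z_n$ with $z_n\in\Fil^nR$ and $|z_n|_c\leq a(n+1)$ for some $a$. Together with Lemma \ref{lem:strict}(1), this gives $\CC(M)^\dagger=\CC(M^\dagger)$. Lemma \ref{lem:qis} finishes the proof.
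\end{proof}

\section{Overconvergence for perfect complexes}

\subsection{Perfect \'etale $(\varphi,\Gamma)$-complexes}

Let $S$ be $R$ or $R^\dagger$. Let $\Perf(S)^{\varphi,\gamma}$ be the $\infty$-category of homotopy fixed points of the commuting functors $\varphi^*$ and $\gamma^*$ on $\Perf(S)$. It is an iterated equalizer, so it is stable and idempotent complete. We use its usual dg model.

An object is a bounded complex $(F,\partial)$ of finite projective $S$-modules with the following data: semilinear chain maps $\varphi_F$ and $\gamma_F$ whose linearizations are homotopy equivalences, and a $\varphi\gamma$-semilinear homotopy $H_F$ between their two composites. The equations on these data say exactly that
\[
\nabla_F=\partial+\alpha\varphi_F+\beta\gamma_F+\alpha\beta H_F
\]
has square zero. Write $\Hom_\sigma$ for the graded group of $\sigma$-semilinear maps $F\to F'$. The mapping complex is
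\[
\HH(F,F')=\Hom_1\oplus\,\beta\Hom_\gamma\oplus\,\alpha\Hom_\varphi\oplus\,\alpha\beta\Hom_{\varphi\gamma},
\]
with differential $df=\nabla_{F'}f-(-1)^{\deg f}f\nabla_F$.

As in \cite{EG}, we treat continuity as a property of the action of $\gamma$. Put $\overline F=\gr^0F$. We call $F$ \emph{continuous} if $\gamma_F^{p^j}$ is semilinearly homotopic on $\overline F$ to a chain map $u_j$, in such a way that $u_j(x)\to x$ for all $x\in\overline F$ as $j\to\infty$.

This property passes to retracts in the homotopy category. Indeed, let $F'\xrightarrow{i}F\xrightarrow{q}F'$ be the underlying chain maps of a retraction, with $qi=1+\partial s+s\partial$. Choose $\gamma^{p^j}$-semilinear maps $t_j$ of degree $0$ on $\overline F{}'$ tending pointwise to the identity; they exist because the terms are summands of free modules. Then the maps $qu_ji-\partial st_j-st_j\partial$ show that $F'$ is continuous.

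The group $\Delta$ acts on the full subcategory of continuous objects. A \emph{perfect \'etale $(\varphi,\Gamma)$-complex} over $S$ is a homotopy fixed point of this action. Projective \'etale $(\varphi,\Gamma)$-modules are examples.

\begin{thm}\label{thm:perf}
Base change is an equivalence from perfect \'etale $(\varphi,\Gamma)$-complexes over $R^\dagger$ to those over $R$.
\end{thm}

Call an object \emph{free} if its terms are free, with chosen bases. Every continuous object $F$ is a retract of a free continuous one. To see this, choose a bounded graded finite projective module $F_1$ with $F\oplus F_1$ free in each degree. Take $F\oplus F[1]\oplus\mathrm{Cone}(\mathrm{id}_{F_1})$, with $\varphi$, $\gamma$ and $H$ equal to $0$ on the cone.

\subsection{Verifying ellipticity}

Let $F,F'$ be free objects over $R$. We identify semilinear maps with their matrices, which gives $\HH(F,F')$ a filtration. For $f=f'+\alpha f''$ we put, as in \eqref{eq:norms},
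\[
\pol_n(f)=\max(\pol_n(f'),\pol_n(f'')/p),
\]
\[
|f|_\theta=\sup_n\,(\pol_n(f)-\theta_n)=\max(|f'|_\theta,|f''|_{p\theta}/p).
\]
The composite of a $\sigma$-semilinear map with matrix $U$ and a map with matrix $V$ has matrix $U\sigma(V)$. Since $\alpha^2=0$, Lemma \ref{lem:ring} gives
\begin{equation}\label{eq:submult}
|f_1f_2|_\theta\leq\max(|f_1|_\theta,0)+\max(|f_2|_\theta,0).
\end{equation}

We first prove the analogue of Lemma \ref{lem:gamma}(2).

\begin{lem}\label{lem:small}
Let $F$ be free and continuous. There is a constant $C$ such that, for $j$ large and $g=\gamma^{p^j}$, the map $\gamma_F^{p^j}$ on $\overline F$ is homotopic to a chain map whose matrix $G$ satisfies $\pol(G-1)\leq C-\delta(g)$.
\end{lem}

\begin{proof}
Work over $\gr^0R$. Let $P$ be the matrix of $\varphi_F$, and let $Q$ be a homotopy inverse, with $PQ=1+\partial J+J\partial$. Let $G$ be the matrix of a chain map homotopic to $\gamma_F^{p^j}$. Then $P\varphi(G)$ is homotopic to $Gg(P)$. So $G$ is homotopic to
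\[
G_1=P\varphi(G)g(Q)-\partial J-Jg(\partial).
\]
We have
\[
G_1-1=P\varphi(G-1)g(Q)+P(g(Q)-Q)-J(g(\partial)-\partial).
\]
By Lemma \ref{lem:gamma}(1), $\pol(G_1-1)\leq\max(p\pol(G-1),-\delta(g))+C$, with $C$ independent of $j$. For $j$ large, continuity lets us start with $\pol(G-1)<-C$. Replacing $G$ by $G_1$ then lowers $\pol(G-1)$ until it is at most $C-\delta(g)$.
\end{proof}

\begin{prop}\label{prop:ell}
If $F$ and $F'$ are free and continuous, then $\HH(F,F')$ is elliptic.
\end{prop}

\begin{proof}
Put
\[
d_0f=\nabla_{F'}f-(-1)^{\deg f}f(\partial+\beta\gamma_F),\qquad d_1f=-(-1)^{\deg f}f(\alpha\varphi_F+\alpha\beta H_F).
\]
Then $d_0^2=0$. The map $d_1$ kills $\alpha f''$. It sends $f'$ to the $\alpha$-part, multiplying its matrices on the right by fixed matrices. Hence $\pol(d_1f)\leq\pol(f)/p+C$.

It remains to contract $d_0$. Call a family of additive maps, indexed by $n$, \emph{bounded} if it increases $\pol$ by at most a constant independent of $n$. Families of groups with ultrametric functions, and bounded maps between them, form an additive category. We work in its homotopy category of complexes, which is triangulated. We must show that $(\gr^n\HH(F,F'),d_0)_n$ is zero there.

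For a bounded complex $\Psi$ of finite free $\gr^0R$-modules and $\sigma\in\gamma^\Z$, let $V_\sigma(\Psi)$ be the family of complexes of $\sigma$-semilinear maps $\overline F\to\Psi\otimes_{\gr^0R}\gr^nR$. We measure these maps by the pole orders of their matrices. Linear and $\gamma^\Z$-semilinear maps and homotopies, in either variable, induce bounded maps and homotopies.

\textbf{Step 1.} Let $\Phi=\overline F{}'\oplus\alpha\varphi_*\overline F{}'$, with differential $\partial+\alpha\varphi_{F'}$. Here $\varphi_*$ is restriction of scalars along $\varphi$. By Lemma \ref{lem:ring}(3), $\Phi$ is a complex of finite free modules, and on $\varphi_*\overline F{}'$ pole orders are divided by $p$, up to an error of at most $1$. The map $\tau=\gamma_{F'}-\alpha H_{F'}$ is a $\gamma$-semilinear chain endomorphism of $\Phi$. By definition, the complex to be contracted is the fiber of
\[
V_1(\Phi)\to V_\gamma(\Phi),\qquad f\mapsto\tau f-f\gamma_F.
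\]

\textbf{Step 2.} Let $\Phi_0=\overline F{}'\oplus\alpha\varphi_*\varphi^*\overline F{}'$, with differential $\partial+\alpha\iota$, where $\iota(x)=x\otimes1$. The identity and the linearization of $\varphi_{F'}$ define a homotopy equivalence $\Phi_0\to\Phi$. It intertwines $(\gamma_{F'},\gamma_{F'}\otimes\gamma)$ with $\tau$, up to the homotopy which is zero on $\overline F{}'$ and sends $\alpha(x\otimes z)$ to $-\alpha H_{F'}(x)\gamma(z)$.

Now $\varphi_*\varphi^*\overline F{}'=\bigoplus_{i=0}^{p-1}\overline F{}'\otimes\varepsilon^i$, and $\iota$ is an isomorphism onto the summand $i=0$. By \eqref{eq:eta}, $\gamma_{F'}\otimes\gamma$ acts on the $i$th summand as $\tau_i=\varepsilon^{i(\chi(\gamma)-1)/p}\gamma_{F'}$. It therefore suffices to show, for $1\leq i\leq p-1$, that $\mathsf L-\mathsf R:V_1(\overline F{}')\to V_\gamma(\overline F{}')$ is invertible, where
\[
\mathsf Lf=\tau_if,\qquad\mathsf Rf=f\gamma_F.
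\]

\textbf{Step 3.} The maps $\mathsf L$ and $\mathsf R$ are defined from $V_\sigma$ to $V_{\gamma\sigma}$ for all $\sigma$, and they commute. Moreover $\mathsf R$ is invertible, since the linearization of $\gamma_F$ is a homotopy equivalence. The endomorphism $v=\mathsf R^{-1}\mathsf L$ of $V_1$ satisfies $v^N=\mathsf R^{-N}\mathsf L^N$, and $v-1$ divides $v^N-1$ in $\Z[v]$. So it suffices to show that $\mathsf L^N-\mathsf R^N$ is invertible for one $N\geq1$.

Take $N=p^j$ with $j$ large, and $g=\gamma^N$. Let $G,G'$ be the matrices given by Lemma \ref{lem:small} for $F,F'$, and let $\eta_i$ be as in \eqref{eq:eta}. Then $\mathsf L^N-\mathsf R^N$ is homotopic to the chain map
\[
U\longmapsto(1+\eta_i)G'g(U)-UG=\eta_iU+(1+\eta_i)(G'g(U)-U)-U(G-1).
\]
The first term lowers $\pol$ by exactly $\delta(g)/p$, and the others lower it by at least $\delta(g)-C$. For $j$ large, a geometric series gives a bounded inverse.
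\end{proof}

\subsection{Descent}

\begin{prop}\label{prop:descent}
Every free continuous object $F$ over $R$ is isomorphic to the base change of a free continuous object over $R^\dagger$.
\end{prop}

\begin{proof}
The graded group $\HH=\HH(F,F)$ is a complete filtered ring under composition. It contains $\nabla=\nabla_F$, and its differential is the graded commutator with $\nabla$. We conjugate $\nabla$ successively by elements $1+u_n$, with $u_n\in\Fil^n\HH$ of degree $0$ and $n\geq1$. This does not change $\nabla$ modulo $\Fil^1$, so it does not change the complexes $\gr^n\HH$. By Proposition \ref{prop:ell}, Lemma \ref{lem:reg} applies throughout with one constant $C'$.

Put $C_0=\max(\pol_0(\nabla),0)$, and use \eqref{eq:weights} with $b\geq\max(\kappa,2C_0+C')$. Suppose that $\pol_i(\nabla)\leq C_0+\lambda_i$ for all $i<n$; this holds for $n=1$. Let $\nabla_0$ be the truncation of $\nabla$ at level $n-1$, and put $x=\nabla-\nabla_0\in\Fil^n\HH$. Then $|\nabla_0|_{\theta^{(n)}}\leq C_0$, so $|\nabla_0^2|_{\theta^{(n)}}\leq2C_0$ by \eqref{eq:submult}.

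The equation $(\nabla_0+x)^2=0$ gives $dx=-\nabla_0^2$ in $\gr^n\HH$. Hence $\pol(dx)\leq\mu_n+2C_0$. By Lemma \ref{lem:reg} there is $u_n$ with
\[
\pol(x-du_n)\leq\mu_n+2C_0+C'\leq\lambda_n.
\]
We have
\[
(1+u_n)\nabla(1+u_n)^{-1}\equiv\nabla_0+x-du_n\pmod{\Fil^{n+1}\HH}.
\]
So the conjugate satisfies $\pol_i\leq C_0+\lambda_i$ for all $i\leq n$, and the induction continues.

The product of the $1+u_n$ converges to a unit of $\HH$. It conjugates $\nabla_F$ to an operator of square zero whose matrices have entries in $R^\dagger$. The cones of the linearizations of its $\varphi$- and $\gamma$-components are bounded complexes of finite free $R^\dagger$-modules, and they are contractible modulo $\Fil^1$. By Lemma \ref{lem:ring}(4) they are contractible. We have thus obtained an object over $R^\dagger$. It is continuous because its reduction is $\overline F$.
\end{proof}

\subsection{The equivalence of categories}

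\begin{proof}[Proof of Theorem \ref{thm:perf}]
Base change is $\Delta$-equivariant, so it suffices to prove that it is an equivalence between the categories of continuous objects.

Let $F,F'$ be free continuous objects over $R^\dagger$, and let $X$ be the mapping complex of their base changes. It is elliptic by Proposition \ref{prop:ell}. Choose $c\geq\kappa$ such that $|\nabla_F|_c$ and $|\nabla_{F'}|_c$ are less than $\infty$. Then $|\cdot|_c$ satisfies condition (1) of Lemma \ref{lem:qis} by \eqref{eq:submult}, and condition (2) by truncation. The subcomplex $X^\dagger$ is $\HH(F,F')$. So base change is fully faithful on free continuous objects, and hence on their retracts, which are all the continuous objects.

The source is idempotent complete, so the essential image is closed under retracts. By Proposition \ref{prop:descent} it contains all free continuous objects. It is therefore everything.
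\end{proof}

\section{The main theorem}

Parts (1) and (3) of the theorem in the introduction follow from Theorems \ref{thm:mod}, \ref{thm:herr} and \ref{thm:perf}. We now prove part (2).

Suppose that $K/\Q_p$ is finite and that $A$ is commutative and noetherian. For $S=R$ or $R^\dagger$, consider the derived $\infty$-category of $S$-complexes with bounded, finitely generated cohomology. A \emph{coherent \'etale $(\varphi,\Gamma)$-complex} is a homotopy fixed point for $\varphi$ and $\Delta\times\gamma^\Z$ in this category, such that the group action on each cohomology module extends continuously to $\Gamma$.

\begin{thm}
Under these assumptions, base change from $R^\dagger$ to $R$ is an equivalence between the abelian categories of all \'etale $(\varphi,\Gamma)$-modules, and between the $\infty$-categories of coherent \'etale $(\varphi,\Gamma)$-complexes.
\end{thm}

\begin{proof}
The statement for modules follows from Theorem \ref{thm:mod} and Proposition \ref{prop:noeth}.

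For complexes, it suffices to prove the equivalence before taking fixed points under $\Delta$. Replacing $K$ by the fixed field of $\gamma$ does not change the rings, so we may assume $\Delta=1$. Base change is exact, and it is an equivalence on objects concentrated in one degree. By induction on the amplitude, it is enough to show that it preserves the mapping complex between two modules $M^\dagger$ and $N^\dagger$.

This mapping complex is the total fiber of $\varphi-1$ and $\gamma-1$ acting on $\mathrm{R}\!\Hom$. It is therefore computed by a spectral sequence with terms $H^i(\CC(\Ext^j))$, where $0\leq i\leq2$. Put $L=\Ext^j_R(M,N)$. It is an \'etale $\varphi$-module because $\varphi$ is flat, and $\Gamma$ acts on it.

We check that this action is continuous. Choose a resolution $(F_\bullet,\partial)$ of $M$ by finite free modules. By the Artin--Rees lemma, for $I$ and then for $T$ modulo powers of $I$, each $\partial$ is open onto its image. By induction on $i$, we can therefore lift the action of $g$ on $M$ to semilinear chain maps whose matrices $G_i(g)$ tend to $1$ as $g\to1$. Indeed, the equation to be solved is $\partial(G_i-1)=G_{i-1}g(\partial)-\partial$, and its right side lies in the image of $\partial$ and tends to $0$. It follows that $g(x)\to x$ for every $x\in L$. As $L$ is finitely generated, the action is continuous.

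By faithful flatness, $\Ext^j_{R^\dagger}(M^\dagger,N^\dagger)$ is a finitely generated $\varphi$-stable $R^\dagger$-submodule of $L$ which spans $L$. By Proposition \ref{prop:max} it equals $L^\dagger$. Theorem \ref{thm:herr} now shows that the two spectral sequences are isomorphic.
\end{proof}

\section{Appendix: coefficient rings}

\subsection{Estimates}

\begin{proof}[Proof of Lemma \ref{lem:ring}]
Multiplying monomials gives
\[
\pol_n(xy)\leq\max_{i+j=n}(\pol_i(x)+\pol_j(y)),
\]
and (1) follows from the superadditivity of $\theta$.

To choose $\kappa$, take $A=\Z_p$ and $I=(p)$. Let $U_c$ be the set of $x\in\A_K$ with $|x|_c\leq0$ whose reduction is a unit of $k[[T]]$. It is closed, and a geometric series shows that it is a group. Each of $\varphi(T)/T^p$ and $g(T)/T$ lies in some $U_c$. For fixed $c$, the $g$ with $g(T)/T\in U_c$ form a closed submonoid of $\Gamma$, hence a subgroup. Since $\Gamma$ is topologically finitely generated, one $U_\kappa$ contains all these elements. For general $A$ their images and inverses still satisfy $|\cdot|_\kappa\leq0$, because $p\in I$. Therefore
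\[
\pol_n(g(x))\leq\max_{i\leq n}(\pol_i(x)+\kappa(n-i)),
\]
\[
\pol_n(\varphi(x))\leq\max_{i\leq n}(p\pol_i(x)+\kappa(n-i)).
\]
As $\theta_n-\theta_i\geq\kappa(n-i)$, this proves (2).

On $\gr^nR$, the decomposition in (3) is obtained by sorting exponents modulo $p$. It is unique, and $\pol(x)=\max_i(p\pol(x_i)-i)$. By completeness, this gives existence, uniqueness and the assertion on filtrations. For the bound, let $x\in\Fil^nR$ with $|x|_{pc}\leq s$. Lift the components of its class to $y_i\in\Fil^nR$, truncated at level $n$. Then $p|y_i|_c-i\leq s$. By (2), the remainder $x-\sum\varphi(y_i)T^i\in\Fil^{n+1}R$ again satisfies $|\cdot|_{pc}\leq s$. Iterating proves (3).

If $t$ is a square matrix over $\Fil^1R^\dagger$, then $|t|_c\leq0$ for $c$ large. So every power series in $t$ with integer coefficients converges to a matrix over $R_c$. The geometric series gives the assertion on the Jacobson radical. Finally, suppose that $t=a^2-a$ has entries in $\Fil^1R^\dagger$. Let $f\in X\Z[[X]]$ solve $(1+4X)(f^2-f)+X=0$. Then $a+(1-2a)f(t)$ is an idempotent congruent to $a$. This proves (4).
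\end{proof}

\subsection{Noetherian coefficients}

\begin{proof}[Proof of Proposition \ref{prop:noeth}]
Here $W_A=W(k)\otimes_{\Z_p}A$ is noetherian. Let $t_1,\dots,t_r$ generate $I$. The map
\[
W_A[[T,Y_1,\dots,Y_r]]\to R,\qquad Y_j\mapsto t_jT^{-c},
\]
has image $\{x:|x|_c\leq0\}$. Inverting $T$ shows that $R_c$ is noetherian and that $R_c/I^nR_c=(W_A/I^n)((T))$. Thus $R$ is the $I$-adic completion of $R_c$. It is noetherian and flat over every $R_c$, hence flat over $R^\dagger$. By Lemma \ref{lem:ring}(4), every maximal ideal of $R^\dagger$ contains $I$. Since $R^\dagger/I=R/I$, the map is faithfully flat, and so $R^\dagger$ is noetherian.

Finitely generated $R$-modules are $I$-adically complete. Finitely generated modules over $(W_A/I^n)((T))$ are Hausdorff, because submodules of finite free $(W_A/I^n)[[T]]$-modules are $T$-adically closed. So every finitely generated $R$-module is separated.

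A finitely generated $R^\dagger$-module $M^\dagger$ injects into $M^\dagger\otimes_{R^\dagger}R$, and the two have the same quotients modulo $I^n$. Hence $M^\dagger$ is separated, and $M^\dagger\otimes_{R^\dagger}R$ is its completion.
\end{proof}

\end{document}
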